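\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\title{\huge \bf A Direct Proof of the Optimal Transmission Order for Boolean Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The nodes of a collocated network hold independent Boolean measurements and broadcast them one at a time, until it is known whether the number of ones reaches a given threshold. Kowshik and Kumar showed that the \emph{$k$-th least likely rule} minimizes the expected cost of this computation, for a class of costs that covers bit counts, entropy and pulse energy. We give a short proof of their theorem in its full generality. Each node whose measurement agrees with the function value is assigned a price, and the expected cost that a strategy saves equals the expected total price of those agreeing nodes that stay silent. The rule maximizes this total on every individual input. The proof needs no induction, no interchange of transmissions, and no prior solution of a verification problem. It also applies to arbitrary node costs, and gives a formula for the optimal cost.
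\end{abstract}

\section{INTRODUCTION}
A sensor network is often asked for a single decision, such as whether enough of its sensors have detected an event. If all nodes share a broadcast channel, communication can end as soon as the bits heard so far settle the answer. The cost then depends on the order in which the nodes speak. Nodes that probably hold a one are the most useful when the answer is yes, and nodes that probably hold a zero are the most useful when it is no. The order has to be chosen without knowing which case applies.

The main average case result of Kowshik and Kumar \cite{KK} solves this problem. If $n$ nodes are sorted by their probability of holding a one and the threshold is $n-k$, then node $k+1$ should speak first, and the same rule should be applied to the problem that remains. They prove this for a general class of transmission costs \cite[Lemma 1]{KK}. Their theorems on single instance computation, coherent block computation and pulse communication are special cases. Their separate results on worst case and approximate computation are not treated here.

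In this paper, we prove the general statement by changing the way in which cost is counted. With the actual costs, the rule is best only on average. With the new accounting, which preserves expectations, it is best on every input, and this can be seen by counting nodes.

In Section \ref{sec_single}, we give the proof and deduce the result for a single instance. Sections \ref{sec_block} and \ref{sec_pulse} recover the results for blocks and for pulses. In Section \ref{sec_general}, we apply the same argument to arbitrary costs and evaluate the optimum. None of the proofs relies on a result from the literature.

\section{RELATED WORK}
The rule was obtained for unit costs in \cite{KK10}, and for the wider class of costs in \cite{KK}. The proof in \cite{KK} is an induction on the number of nodes, which carries three families of inequalities through four auxiliary lemmas.

The same problem has a longer history as the sequential testing of $k$-out-of-$n$ systems, surveyed in \cite{Unluyurt}. The unit cost strategy goes back to Halpern \cite{Halpern}. Arbitrary costs were treated by Salloum, Breuer and Ben-Dov \cite{Salloum,BenDov,SalloumBreuer}; see also \cite{CSF}, and \cite{BorosUnluyurt} for a larger class of functions.

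The simplest earlier approach known to us goes through \emph{verification}, where the function value is given and only has to be certified. Acharya, Jafarpour and Orlitsky \cite{AJO} used it to simplify the proof of Kowshik and Kumar. Concise accounts, on which we also rely for the older literature, appear in \cite{GGHK} and \cite{HPS}. The approach has three steps. First, one proves that for each function value a certain sorted order is optimal for verification, among all adaptive strategies. Second, one notes that an initial segment of each order can be permuted at no cost. Third, one finds a node common to the two segments and proceeds by induction. The first step is an optimality theorem in its own right, which the concise accounts state without proving it at that point. The argument below does not assume this step. It compares the rule with an arbitrary strategy directly, and optimality for verification follows as a by-product.

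Two ideas are borrowed from other settings. Replacing the actual cost by an amortized cost that can be optimized separately for each outcome is the method of Weber's proof of the Gittins index theorem \cite{Weber}, and of the analysis of Pandora's box by Kleinberg, Waggoner and Weyl \cite{KWW}. The fact that an unread variable keeps its distribution at a leaf of a decision tree is standard, and is used by O'Donnell and Servedio \cite{OS} to relate decision trees to influences. The ratios of cost to probability that serve as our prices are the classical ones from the testing literature. Our contribution is to attach these prices only to the nodes that agree with the function value, and to observe that the rule then becomes optimal input by input. We are not aware of an earlier proof of this kind.

\section{Average Case Computation of Boolean Threshold Functions}
Nodes $1,\ldots,n$ hold independent bits $X_1,\ldots,X_n$, where $P(X_i=1)=p_i$ and $p_1\le\cdots\le p_n$. We picture the nodes from left to right in this order. As in \cite{KK}, $\mathbf{X}^n$ is the vector of all measurements, and $\mathbf{X}^n_{-i}$ is that vector without $X_i$. The function $\Pi_\theta$ equals $1$ if at least $\theta$ of its arguments are $1$, and equals $0$ otherwise.

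Fix $0\le k\le n-1$ and write
\[
F:=\Pi_{n-k}(\mathbf{X}^n),\qquad r_1:=n-k,\qquad r_0:=k+1.
\]
For $b\in\{0,1\}$, we have $F=b$ exactly when at least $r_b$ nodes hold the bit $b$.

\subsection{Single Instance Computation}\label{sec_single}
A node is \emph{silent} if it has not yet transmitted. A \emph{strategy} repeatedly selects a silent node on the basis of the bits already heard. The selected node $i$ announces $X_i$ at a cost $c_i\ge0$. The strategy stops when the announced bits determine $F$, that is, when some bit $b$ has been announced $r_b$ times.

Let $c_i=f(p_i)$ for a function $f$, and let $C(\cdot)$ denote the least expected total cost. Conditioning on the first transmission gives the dynamic programming equation of \cite{KK},
\begin{equation}\label{eq_dp}
C(\Pi_{n-k}(\mathbf{X}^n))=\min_i\left\{f(p_i)+p_iC(\Pi_{n-k-1}(\mathbf{X}^n_{-i}))+(1-p_i)C(\Pi_{n-k}(\mathbf{X}^n_{-i}))\right\},
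\end{equation}
where constant functions have cost zero. The $i$-th expression in braces is the least expected cost of a strategy that starts with node $i$. We need (\ref{eq_dp}) only to state the result in its original form.

\begin{definition}[The rule]
When $z$ zeros have been announced, the next node to transmit is the $(k+1-z)$-th silent node from the left.
\end{definition}

Suppose that $u<r_1$ ones and $z<r_0$ zeros have been announced. There are $n-u-z$ silent nodes, so the node selected by the rule exists and has
\begin{equation}\label{eq_position}
r_0-1-z \textrm{ silent nodes to its left, and } r_1-1-u \textrm{ silent nodes to its right.}
\end{equation}

The following is the general statement of Kowshik and Kumar.

\begin{lemma}\label{lem_main}
Let $f:[0,1]\to[0,\infty)$ satisfy $f(p)=f(1-p)$, and let $f(p)/p$ be non-increasing on $(0,1]$. For every $n$, every $0\le k\le n-1$ and all $p_1\le\cdots\le p_n$, the rule minimizes the expected total cost with $c_i=f(p_i)$. In particular, $i=k+1$ attains the minimum in (\ref{eq_dp}).
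\end{lemma}
\textbf{Proof:} Assume that $0<p_i<1$ for all $i$. The endpoints follow by continuity, as checked in the Appendix. Define
\[
w_i(b):=\frac{c_i}{P(X_i=b)}.
\]
Since $w_i(1)=f(p_i)/p_i$ and $w_i(0)=f(1-p_i)/(1-p_i)$, we have
\begin{equation}\label{eq_order}
w_1(1)\ge\cdots\ge w_n(1),\qquad w_1(0)\le\cdots\le w_n(0).
\end{equation}
Call node $i$ a \emph{witness} if $X_i=F$, and call $w_i(F)$ its \emph{price}. The witnesses and their prices depend on the input alone.

Take any strategy, and let $U$ be the set of nodes still silent when it stops. Minimizing the expected cost means maximizing the expected saving $\mathbf{E}\sum_{i\in U}c_i$. If $i\in U$, then flipping $X_i$ changes no transmission, and so changes neither $U$ nor $F$. The event $\{i\in U,\ F=b\}$ is therefore independent of $X_i$, which gives
\begin{equation}\label{eq_node}
c_i\,P(i\in U,\ F=b)=w_i(b)\,P(i\in U,\ F=b,\ X_i=b).
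\end{equation}
Summing over $i$ and $b$,
\begin{equation}\label{eq_saving}
\mathbf{E}\Big[\sum_{i\in U}c_i\Big]=\mathbf{E}\Big[\sum_{\textrm{witnesses } i\in U}w_i(F)\Big].
\end{equation}
Under every strategy, exactly $r_F$ witnesses transmit. Hence a strategy maximizes (\ref{eq_saving}) if, on every input, the witnesses that transmit are the $r_F$ cheapest.

The rule has this property. Suppose that $F=1$, and that witness $i$ transmits when $u$ ones have been announced. To the right of $i$ there are at most $u$ witnesses that have transmitted and, by (\ref{eq_position}), at most $r_1-1-u$ that have not. So $i$ is one of the $r_1$ rightmost witnesses, and these are the cheapest by (\ref{eq_order}). If $F=0$, a transmitting witness likewise has at most $z+(r_0-1-z)$ witnesses to its left. It is thus one of the $r_0$ leftmost witnesses, and these are again the cheapest. $\Box$

\begin{theorem}\label{thm_single}
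The rule computes a single instance of $\Pi_{n-k}(\mathbf{X}^n)$ with the least expected number of transmitted bits. In particular, some optimal strategy begins with node $k+1$.
\end{theorem}
\textbf{Proof:} Take $f\equiv1$ in Lemma \ref{lem_main}. $\Box$

\begin{remark}
The passage to prices is what permits a comparison on each input. For the majority of three bits and the input $(1,0,1)$, the rule uses three transmissions, whereas a strategy that starts with nodes $1$ and $3$ uses two. Both hear the same witnesses, so this input contributes equally for the two strategies to the right side of (\ref{eq_saving}).
\end{remark}

\begin{remark}
If (\ref{eq_node}) is summed over $i$ alone, the same proof shows that the rule minimizes the expected cost conditioned on $F=b$, for each $b$. This recovers the known equality of computation and verification costs for threshold functions.
\end{remark}

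\subsection{Block Computation}\label{sec_block}
Suppose now that each node holds its measurements for $N$ independent instances. In a \emph{coherent} strategy \cite{KK}, one node describes its whole block with a Huffman code. The instances are split into two subblocks according to that node's bits, and each subblock is treated in the same way until its function value is determined.

\begin{theorem}
Applying the rule to every subblock minimizes the expected number of bits per instance among coherent strategies, in the limit $N\to\infty$. In particular, it is asymptotically optimal to begin with the block of node $k+1$.
\end{theorem}
\textbf{Proof:} The binary entropy $H$ is symmetric and concave with $H(0)=0$, so $H(p)/p$ is non-increasing. By Lemma \ref{lem_main}, the rule attains the least expected cost $C_H$ of a single instance with $c_i=H(p_i)$.

When node $i$ describes a subblock of $m$ instances, its bits there are i.i.d.\ Bernoulli$(p_i)$ given the past. The expected codeword length therefore lies between $mH(p_i)$ and $mH(p_i)+1$. Charge $H(p_i)$ to each of these $m$ instances. Since fewer than $2^n$ codewords are sent, the expected number of bits exceeds the expected total charge by an amount between $0$ and $2^n$.

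If the measurements of all other instances are fixed, a coherent strategy acts on a given instance as a strategy of Section \ref{sec_single}. The expected charge to each instance is thus at least $C_H$, with equality for the rule. So every coherent strategy uses at least $NC_H$ bits on average, and the rule uses at most $NC_H+2^n$. $\Box$

\subsection{Computation under the pulse model}\label{sec_pulse}
In the pulse model of \cite{KK}, the selected node signals one value of its bit by a pulse of unit energy, and the other value by leaving its slot empty.

\begin{theorem}
The rule, with each node using the pulse for its less likely value, computes $\Pi_{n-k}(\mathbf{X}^n)$ with the least expected energy.
\end{theorem}
\textbf{Proof:} Given the past, the expected energy in the slot of node $i$ is $p_i$ or $1-p_i$, depending on which value the pulse represents. Both choices reveal $X_i$, so we may take $f(p)=\min(p,1-p)$. This function is symmetric, and $f(p)/p=\min(1,1/p-1)$ is non-increasing. Lemma \ref{lem_main} applies. $\Box$

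\subsection{Extension to general costs}\label{sec_general}
The argument also proves the theorem of \cite{Salloum,BenDov,SalloumBreuer}. Let $0<p_i<1$, and let the costs $c_i\ge0$ be arbitrary. For each $b$, fix a list $L_b$ of the nodes in non-decreasing order of $w_i(b)$.

Suppose that each bit $b$ has been announced $h_b<r_b$ times. Call a silent node \emph{eligible} if, for both values of $b$, it is among the first $r_b-h_b$ silent nodes of $L_b$. An eligible node exists, because $(r_0-h_0)+(r_1-h_1)$ is one more than the number of silent nodes.

\begin{theorem}
Every strategy that always selects an eligible node is optimal. If $M$ denotes the total price of the $r_F$ cheapest witnesses, the optimal expected cost is
\begin{equation}\label{eq_value}
\mathbf{E}[M]-\sum_{i=1}^n c_i\,P\Big(\sum_{j\ne i}X_j=r_1-1\Big).
\end{equation}
\end{theorem}
\textbf{Proof:} Identity (\ref{eq_saving}) holds for arbitrary costs. If $F=b$, a witness that is eligible when it transmits is preceded in $L_b$ by at most $h_b+(r_b-h_b-1)=r_b-1$ witnesses. So the witnesses that transmit are the $r_b$ cheapest, and the strategy is optimal.

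By (\ref{eq_saving}), its expected cost is $\sum_i c_i-\mathbf{E}[W]+\mathbf{E}[M]$, where $W$ is the total price of all witnesses. Put $S_i:=\sum_{j\ne i}X_j$. The contribution of node $i$ to $\mathbf{E}[W]$ is
\begin{align*}
c_i\sum_b P(F=b\mid X_i=b)&=c_i\left[P(S_i\ge r_1-1)+P(S_i\le r_1-1)\right]\\
&=c_i+c_iP(S_i=r_1-1).
\end{align*}
Substituting gives (\ref{eq_value}). $\Box$

\section{Concluding remarks}
We have derived the ordering theorem of Kowshik and Kumar from two observations. The expected saving of any strategy is the expected total price of its silent witnesses, and the rule always hears the cheapest witnesses. The proof also explains why only the order of the probabilities matters. The cheapest witnesses are identified by comparing prices, and the two conditions on $f$ make every such comparison depend only on the positions of the nodes.

Identity (\ref{eq_saving}) is valid for every Boolean function of independent bits. The threshold structure was used only to show that one strategy maximizes the price of the silent witnesses on all inputs at once. For other functions, maximizing separately on each input still gives a lower bound on the cost. The identity concerns strategies that reveal individual measurements, and we make no claim about block codes outside the coherent class.

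\appendix[Probabilities equal to zero or one]
The proof of Lemma \ref{lem_main} shows that the rule is optimal whenever all probabilities lie in $(0,1)$ and the costs satisfy (\ref{eq_order}). Given $0\le p_1\le\cdots\le p_n\le1$ and $\varepsilon>0$, put
\[
d_i:=f(p_i)+\varepsilon,\qquad p_i':=\frac{p_i+\varepsilon d_i}{1+2\varepsilon d_i}\in(0,1),\qquad c_i':=\frac{d_i}{1+2\varepsilon d_i}.
\]
The function $g(p):=p/(f(p)+\varepsilon)$ is non-decreasing on $[0,1]$, since $g(0)=0$ and $1/g(p)=f(p)/p+\varepsilon/p$ is positive and non-increasing for $p>0$. Moreover,
\[
\frac{p_i'}{c_i'}=g(p_i)+\varepsilon,\qquad \frac{1-p_i'}{c_i'}=g(1-p_i)+\varepsilon .
\]
Hence (\ref{eq_order}) holds for the probabilities $p_i'$ and costs $c_i'$, and for these data the rule costs no more than any other strategy. The rule does not depend on $\varepsilon$, and the expected cost of a fixed strategy is a polynomial in the probabilities and costs. Letting $\varepsilon\to0$ gives the same comparison for $p_i$ and $f(p_i)$. $\Box$

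\end{document}
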